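\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[One-level density of two families of elliptic curves]{A short derivation of the one-level density of two families of elliptic curves from the Ratios Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
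David, Huynh and Parks deduced from the Ratios Conjectures the one-level density, with its lower order terms, for the family of all elliptic curves and for Washington's family of odd sign. We give one short proof for both families. It needs only the first two moments of the trace of Frobenius, and it divides out the forced central zero at the start, so that no contour meets a pole. One identity then gives both the closed formulas and their scaling limits, and shows why the even orthogonal density appears in Washington's family. The proof accepts any power saving in the conjectures. This matters, since we also show that the saving originally conjectured is too large to hold.
\end{abstract}

\maketitle

\section{Introduction}

Montgomery's study of pair correlation \cite{Mo} began the comparison between zeroes of $L$-functions and eigenvalues of random matrices. Katz and Sarnak \cite{KS} conjectured that in a family of $L$-functions the zeroes near the central point are governed by a classical compact group, and the first test of this is the one-level density.

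Let $\F(X)$ be a finite set of elliptic curves over $\QQ$ with conductors $N_E\ll X$, and write $\av{\,\cdot\,}$ for the average over $E\in\F(X)$. Throughout, $X$ is large and the Generalized Riemann Hypothesis (GRH) is assumed for the functions $L(s,E)$, whose non-trivial zeroes we write as $\frac12+i\gamma_E$. For an even test function $\phi$, put
\[
D(E,\phi)=\sum_{\gamma_E}\phi(\gamma_E),\qquad D(\F;\phi,X)=\av{D(E,\phi)}.
\]
Once the zeroes are scaled to mean spacing one, the densities to compare with are
\[
\W(G)(\tau)=\begin{cases}
1+\frac12\delta_0(\tau) & \text{for } G=O,\\
1+\frac{\sin 2\pi\tau}{2\pi\tau} & \text{for } G=SO(\mathrm{even}),\\
1+\delta_0(\tau)-\frac{\sin 2\pi\tau}{2\pi\tau} & \text{for } G=SO(\mathrm{odd}).
\end{cases}
\]

Miller \cite{Mi1} and Young \cite{Y1} computed scaled one-level densities for families of elliptic curves, with a restriction on the support of the Fourier transform of the test function. Conrey and Snaith \cite{CS} showed how the Ratios Conjectures of Conrey, Farmer and Zirnbauer \cite{CFZ} remove such restrictions and supply lower order terms; see also \cite{HKS}. David, Huynh and Parks \cite{DHP} carried this out for the family of all elliptic curves and for Washington's family \cite{Wa}
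\[
E_t:\ y^2=x^3+tx^2-(t+3)x+1.
\]
Their main results are two closed formulas for $D(\F;\phi,X)$, namely Theorems 2.9 and 3.9 in the arXiv version of September 2013, whose numbering we use. The second formula leads to the scaling density $\delta_0+\W(SO(\mathrm{even}))$, although every $E_t$ has odd sign. This agrees with Miller's independent model for family zeroes \cite{Mi2}, and with the prediction of Sarnak, Shin and Templier \cite{SST} that in a family of rank $\kappa$ the symmetry type is decided by $(-1)^\kappa$ times the root number. Cowan \cite{Co1} has since applied the work of \cite{DHP} to murmurations.

We prove the two formulas in Theorems \ref{main} and \ref{washington}, and obtain the scaling densities in Theorem \ref{scaling}. In \cite{DHP}, every coefficient of the Euler product for the first family is evaluated with Chebyshev polynomials and Young's application \cite{Y2} of the Eichler--Selberg trace formula. Then, for each family in turn, a contour is moved onto a pole and products of Laurent series are expanded. Two observations make these steps unnecessary.

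First, each Euler factor is the mean of a quotient of two quadratic polynomials, and only its terms of degree at most two matter. Second, after division by the zero that the functional equation forces, the completed $L$-function is even, and the prediction for its logarithmic derivative has no pole. Lemma \ref{key} writes this prediction in a form from which one reads off its regularity, its scaling limit and the sign $(-1)^\kappa$.

The plan of differentiating the conjecture and integrating against $\phi$ is that of \cite{CS}. Writing an Euler factor as a mean is part of the recipe of \cite{CFZ}, and is used on the diagonal in \cite[Lemma 3.7]{DHP}. The principle that the low local moments determine the symmetry type is familiar from \cite{Mi1,SST}.

Two points about the statements deserve mention. The test function in \cite{DHP} is called a Schwartz function, but it is evaluated off the real line, so it is tacitly holomorphic and decaying in a strip, as in \cite{CS}. We cover all such functions with the same error term. Also, we allow an error $O(X^{-\theta+\varepsilon})$ in the conjectures, where \cite{DHP} has $\theta=\frac12$. Section \ref{last} deals with the remaining Schwartz functions and shows that $\theta$ must in fact be smaller than $\frac12$. The earlier sections do not depend on it.

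\section{The family of all elliptic curves}\label{all}

Fix integers $a_0,b_0$ with $3\nmid a_0$ and $2\nmid b_0$. The first family $\F(X)$ consists of the curves $E_{a,b}:y^2=x^3+ax+b$ with
\[
(a,b)\equiv(a_0,b_0)\bmod 6,\qquad |a|\le X^{1/3},\qquad |b|\le X^{1/2},
\]
such that no prime satisfies both $p^4\mid a$ and $p^6\mid b$.

For any elliptic curve $E$ over $\QQ$ we have
\[
L(s,E)=\prod_p\big(1-\lambda_E(p)p^{-s}+\psi_E(p)p^{-2s}\big)^{-1},
\]
where $\psi_E(p)$ indicates good reduction. By Hasse's bound, each real pair $(\lambda,\psi)=(\lambda_E(p),\psi_E(p))$ satisfies
\begin{equation}\label{hasse}
\psi\in\{0,1\},\qquad |\lambda|\le 1+\psi .
\end{equation}
Put $\ell_E=\log(\sqrt{N_E}/2\pi)$. By modularity \cite{BCDT}, the function
\[
\Lambda_E(r)=e^{r\ell_E}\,\Gamma(1+r)L(\tfrac12+r,E)
\]
is entire, and $\Lambda_E(-r)=\omega_E\Lambda_E(r)$ with $\omega_E=\pm1$. We set
\[
m_E=\frac{1-\omega_E}{2},\qquad X_E(r)=e^{-2r\ell_E}\frac{\Gamma(1-r)}{\Gamma(1+r)} .
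\]

The recipe of \cite{CFZ} replaces each local factor of the ratio $L(\frac12+\alpha,E)/L(\frac12+\gamma,E)$ by its mean. Thus for each $p$ there is a probability distribution on the pairs \eqref{hasse}, with expectation $\EE_p$, and one forms
\begin{equation}\label{defH}
H(\alpha,\gamma)=\prod_p\EE_p\left[\frac{1-\lambda p^{-1/2-\gamma}+\psi p^{-1-2\gamma}}{1-\lambda p^{-1/2-\alpha}+\psi p^{-1-2\alpha}}\right].
\end{equation}
Let $\chi$ be the Legendre symbol modulo $p$. For the present family and $p>3$, a point $(a,b)\in\FF_p^2$ gives the pair
\[
\lambda=-\frac1{\sqrt p}\sum_{x\in\FF_p}\chi(x^3+ax+b),\qquad \psi=\chi(4a^3+27b^2)^2 .
\]
Each $(a,b)\ne(0,0)$ has mass $p^{-2}(1-p^{-10})^{-1}$, and $(0,0)$ has the remaining mass. For $p=2,3$, all the mass is on the pair of $E_{a_0,b_0}$. Expanding the quotients in \eqref{defH} gives the series by which $H$ is defined in \cite[Section 2]{DHP}.

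\begin{lemma}\label{moments0}
Let $\chi_4$ be the non-trivial character modulo $4$. For $p>3$ we have, with $\kappa=0$,
\begin{equation}\label{moments}
\begin{gathered}
\EE_p[\lambda]=-\kappa\,\frac{1+\chi_4(p)}{\sqrt p}+O(1/p),\\
\EE_p[\lambda^2]=1+O(1/p),\qquad \EE_p[\psi]=1+O(1/p).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Moving a mass $O(1/p)$ does not affect \eqref{moments}, so we may take $(a,b)$ uniform in $\FF_p^2$. The values of $x^3+ax+b$ at two distinct points are then uniform and independent. Hence the $p$ symbols in $\lambda$ are uncorrelated, with mean $0$ and variance $1-1/p$. Finally, for each $a$ at most two values of $b$ give $\psi=0$.
\end{proof}

Let $\kappa\in\{0,1\}$. We say that a family with $N_E\ll X$ has \emph{type $\kappa$} if its local distributions satisfy \eqref{moments} and, in case $\kappa=1$, all its curves have $\omega_E=-1$. The rest of this section applies to any such family. Note that
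\begin{equation}\label{eta}
m_E=\kappa+\frac{1-\eta_E}{2},\qquad\text{where}\quad \eta_E=(-1)^\kappa\omega_E .
\end{equation}

\begin{theorem}\label{factor}
Let $Z(s)=\zeta(1+s)L(1+s,\chi_4)$. For $\RRe\alpha,\RRe\gamma>0$ we have
\begin{equation}\label{HC}
H(\alpha,\gamma)=\frac{\zeta(1+2\gamma)}{\zeta(1+\alpha+\gamma)}\left(\frac{Z(\gamma)}{Z(\alpha)}\right)^{\kappa}C(\alpha,\gamma),
\end{equation}
where $C$ is holomorphic and bounded for $\RRe\alpha,\RRe\gamma>-\frac18$, and $C(r,r)=1$.
\end{theorem}

\begin{proof}
In the larger region, $x=p^{-1/2-\alpha}$ and $y=p^{-1/2-\gamma}$ have modulus at most $p^{-3/8}$. By \eqref{hasse} we have $|1-\lambda x+\psi x^2|\ge(1-|x|)^2\gg1$, so
\[
\frac{1-\lambda y+\psi y^2}{1-\lambda x+\psi x^2}
=1+\lambda(x-y)+(\lambda^2-\psi)x^2-\lambda^2xy+\psi y^2+O(p^{-9/8}).
\]
By \eqref{moments}, the mean of this is
\[
1+\kappa(1+\chi_4(p))\Big(\frac1{p^{1+\gamma}}-\frac1{p^{1+\alpha}}\Big)-\frac1{p^{1+\alpha+\gamma}}+\frac1{p^{1+2\gamma}}+O(p^{-9/8}).
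\]
The Euler factor at $p$ of the expression multiplying $C$ in \eqref{HC} has the same expansion and is bounded away from zero. The quotient of the two factors is therefore $1+O(p^{-9/8})$, and both factors equal $1$ when $\alpha=\gamma$.
\end{proof}

This continues $H$ meromorphically, and we can state the hypothesis. Fix $0<\theta\le\frac12$ and put
\[
R_E(\alpha,\gamma)=H(\alpha,\gamma)+\omega_EX_E(\alpha)H(-\alpha,\gamma).
\]

\begin{conjecture}[Ratios Conjecture with exponent $\theta$]\label{RC}
Let $\varepsilon>0$. Uniformly for $\RRe\alpha,\RRe\gamma\asymp 1/\log X$ and $\IIm\alpha,\IIm\gamma\ll\sqrt X$,
\[
\av{\frac{L(\frac12+\alpha,E)}{L(\frac12+\gamma,E)}-R_E(\alpha,\gamma)}\ll X^{-\theta+\varepsilon}.
\]
\end{conjecture}

Conjectures 2.7 and 3.6 of \cite{DHP} assert this for the two families, with $\theta=\frac12$ and in a larger range.

The function $\Xi_E(r)=r^{-m_E}\Lambda_E(r)$ is entire and even. The conjecture suggests replacing its logarithmic derivative by
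\begin{equation}\label{defF}
F_E(r)=\ell_E+\frac{\Gamma'}{\Gamma}(1+r)-\frac{m_E}{r}+\frac{\partial R_E}{\partial\alpha}(r,r).
\end{equation}
To match the notation of \cite{DHP}, define $A$ by
\begin{equation}\label{defA}
H(\alpha,\gamma)=\frac{\zeta(1+2\gamma)}{\zeta(1+\alpha+\gamma)}\left(\frac{\zeta(1+\gamma)}{\zeta(1+\alpha)}\right)^{\kappa}A(\alpha,\gamma),
\end{equation}
and write $A_\alpha=\partial A/\partial\alpha$. Since $A(r,r)=1$, and since $1/\zeta(1+s)$ vanishes at $s=0$ with derivative $1$, we have
\begin{equation}\label{dR}
\begin{split}
\frac{\partial R_E}{\partial\alpha}(r,r)={}&-\frac{\zeta'}{\zeta}(1+2r)-\kappa\frac{\zeta'}{\zeta}(1+r)+A_\alpha(r,r)\\
&-\omega_EX_E(r)\zeta(1+2r)\left(\frac{\zeta(1+r)}{\zeta(1-r)}\right)^{\kappa}A(-r,r).
\end{split}
\end{equation}

We use the classical zero-free region \cite[Theorems 6.7 and 11.4]{MV}. It gives a constant $0<c<\frac1{20}$ such that $\zeta(1+s)$ and $L(1+s,\chi_4)$ do not vanish for $|\RRe s|\le 4c/\log(|\IIm s|+3)$. When also $|s|\ge1$, these two functions, their reciprocals and their logarithmic derivatives are $O(\log(|s|+3))$. Let
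\[
\Omega=\{r:\ 0\le\RRe r\le c/\log(|\IIm r|+3)\}.
\]

\begin{lemma}\label{key}
There are functions $h_1,h_2$, independent of $E$, which are holomorphic and $O(\log^5(|r|+3))$ on $\Omega$, such that
\begin{equation}\label{Fform}
F_E(r)=\ell_E+\eta_E\,\frac{1-e^{-2r\ell_E}}{2r}+h_1(r)+\eta_E\,e^{-2r\ell_E}h_2(r).
\end{equation}
In particular, $F_E$ is holomorphic and $O(\log^5(X+|r|))$ on $\Omega$.
\end{lemma}

\begin{proof}
Write
\[
H(\alpha,\gamma)=\frac{\alpha+\gamma}{2\gamma}\Big(\frac{\alpha}{\gamma}\Big)^{\kappa}B(\alpha,\gamma).
\]
Then $B$ is the right side of \eqref{HC} with $\zeta(1+s)$ and $Z(s)$ replaced by the entire functions $s\zeta(1+s)$ and $sZ(s)$. So $B$ is holomorphic near $(\pm r,r)$ for $r\in\Omega$, and $B(r,r)=1$. Differentiating gives
\[
\frac{\partial R_E}{\partial\alpha}(r,r)=\frac{\kappa}{r}+\frac{1-\eta_EX_E(r)B(-r,r)}{2r}+B_\alpha(r,r).
\]
By \eqref{eta} and \eqref{defF}, this is \eqref{Fform} with
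\[
h_1(r)=\frac{\Gamma'}{\Gamma}(1+r)+B_\alpha(r,r),\qquad
h_2(r)=\frac1{2r}\Big(1-\frac{\Gamma(1-r)}{\Gamma(1+r)}B(-r,r)\Big).
\]
Here $h_2$ is regular at $0$ because $B(0,0)=1$. For $|r|\ge1$, the bounds follow from the estimates just quoted, Stirling's formula, and the boundedness of $C$, which also bounds $C_\alpha(r,r)$ by Cauchy's estimate. For the last assertion, use $-\log 2\pi\le\ell_E\ll\log X$.
\end{proof}

Call $\phi$ \emph{admissible} if it is even and holomorphic on the strip $|\IIm z|\le1/\log X$, and the supremum $\|\phi\|$ of $(1+|z|^2)|\phi(z)|$ on this strip is finite. A fixed even function that is holomorphic and $O((1+|z|^2)^{-1})$ in any fixed strip about $\RR$ is admissible, with $\|\phi\|\ll1$.

\begin{theorem}\label{main}
Assume Conjecture \ref{RC} for a family of type $\kappa$. Then for every admissible $\phi$,
\[
D(\F;\phi,X)=\av{m_E}\phi(0)+\frac1\pi\int_{-\infty}^{\infty}\phi(u)\av{F_E(iu)}du+O\big(\|\phi\|X^{-\theta+\varepsilon}\big),
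\]
where $F_E$ is given by \eqref{defF} and \eqref{dR}.
\end{theorem}

\begin{proof}
Let $\cC\subset\Omega$ be the path $r=\delta(u)+iu$, $u\in\RR$, with $\delta(u)=c/\log(X+|u|)$. Put $G_E=\Xi_E'/\Xi_E$. By \cite[Proposition 5.7]{IK}, if $|\RRe r|\le\frac12$ then $\Xi_E$ has $O(\log(X+|r|))$ zeroes $\rho$ with $|r-\rho|<1$, and $G_E(r)$ is the sum of $1/(r-\rho)$ over these zeroes, up to $O(\log(X+|r|))$. The zeroes lie on the imaginary axis. Hence $G_E(r)\ll\log^2(X+|r|)$ on $\pm\cC$, and on horizontal segments joining these paths at suitable, arbitrarily large heights. Since $G_E$ is odd, the residue theorem gives
\begin{equation}\label{cauchy}
D(E,\phi)=m_E\phi(0)+\frac1{\pi i}\int_{\cC}G_E(r)\phi(-ir)\,dr .
\end{equation}

Let $r=\delta(u)+iu$. By \eqref{defF}, $\av{G_E(r)-F_E(r)}$ is the $\alpha$-derivative, at $\alpha=\gamma=r$, of the left side of Conjecture \ref{RC}. With $\gamma=r$, that left side is holomorphic on the disc $|\alpha-r|\le\delta(u)/2$, by the choice of $c$. So Cauchy's estimate gives
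\[
\av{G_E(r)-F_E(r)}\ll X^{-\theta+\varepsilon}\qquad(|u|\le\sqrt X).
\]
For $|u|>\sqrt X$, both $G_E(r)$ and $F_E(r)$ are $O(\log^5|u|)$, and this range contributes $O(\|\phi\|X^{-1/2+\varepsilon})$ to the integral. We may therefore replace $G_E$ by $F_E$ in the average of \eqref{cauchy}. By Lemma \ref{key}, we may then move $\cC$ to the imaginary axis.
\end{proof}

As $\phi$ is even, $2\frac{\Gamma'}{\Gamma}(1+iu)$ may be replaced by $\frac{\Gamma'}{\Gamma}(1+iu)+\frac{\Gamma'}{\Gamma}(1-iu)$ under the integral. With this change, the case $\kappa=0$, which applies to the first family by Lemma \ref{moments0}, is term for term the formula of \cite[Theorem 2.9]{DHP}.

\section{Washington's one-parameter family}

Now let $\F(X)=\{E_t:1\le t\le X^{1/4}\}$. The equation of $E_t$ has discriminant $16(t^2+3t+9)^2$, so $N_{E_t}\ll X$. Rizzo \cite{Ri} proved that $\omega_{E_t}=-1$ for every $t\in\ZZ$. The function $H$ of \cite[Section 3]{DHP} is \eqref{defH} for the following distributions. For $p=2$ we have $\lambda=\psi=0$. For odd $p$ we take $t$ uniform in $\FF_p$ and
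\[
\lambda=-\frac1{\sqrt p}\sum_{x\in\FF_p}\chi\big(x^3+tx^2-(t+3)x+1\big),\qquad \psi=\chi(t^2+3t+9)^2 .
\]
One may prefer to correct these distributions for the integers $t$ at which the equation is not minimal at $p$. That moves a mass $O(1/p)$, so everything below holds for either choice.

The next lemma is known; see \cite{Mi1} and \cite[Lemmas 3.2--3.4]{DHP}. We keep the factorization used in \cite{DHP}, and shorten the computation by using orthogonality.

\begin{lemma}\label{moments1}
These distributions satisfy \eqref{moments} with $\kappa=1$.
\end{lemma}

\begin{proof}
At most two values of $t$ give $\psi=0$. The cubic equals $1$ at $x=0$ and $-1$ at $x=1$. Elsewhere it is $(x^2-x)(t+g(x))$, where $g(x)=(x^3-3x+1)/(x^2-x)$. With $w(x)=\chi(x^2-x)$, we get
\[
-\sqrt p\,\lambda=1+\chi_4(p)+S(t),\qquad S(t)=\sum_{x\ne0,1}w(x)\chi(t+g(x)).
\]
Clearly $\EE_p[S]=0$, so it remains to show that $\EE_p[S^2]=p+O(1)$.

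The sum $\sum_t\chi(t+u)\chi(t+v)$ is $p-1$ if $u=v$, and $-1$ otherwise. In particular $\sum_xw(x)=-1$, and
\[
\EE_p[S^2]=\sum_{\substack{x,y\ne0,1\\ g(x)=g(y)}}w(x)w(y)-\frac1p .
\]
Now
\[
g(x)-g(y)=\frac{(x-y)(xy-x+1)(xy-y+1)}{(x^2-x)(y^2-y)} .
\]
So $y$ is one of $x$, $1-1/x$, $1/(1-x)$, and these are distinct unless $x^2-x+1=0$. The corresponding values of $w(x)w(y)$ are $1$, $\chi(-x)$, $\chi(x-1)$. Their sums over $x\ne0,1$ are $p-2$, $O(1)$, $O(1)$.
\end{proof}

The family therefore has type $1$. Putting $\kappa=m_E=1$ and $\omega_E=-1$ in Theorem \ref{main}, we obtain the formula of \cite[Theorem 3.9]{DHP}.

\begin{theorem}\label{washington}
Assume Conjecture \ref{RC} for Washington's family. Then for every admissible $\phi$,
\begin{align*}
D(\F;\phi,X)={}&\frac1{2\pi}\int_{-\infty}^{\infty}\phi(u)\bigg\langle 2\log\frac{\sqrt{N_E}}{2\pi}+\frac{\Gamma'}{\Gamma}(1+iu)+\frac{\Gamma'}{\Gamma}(1-iu)\\
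&\quad-2\frac{\zeta'}{\zeta}(1+2iu)-2\frac{\zeta'}{\zeta}(1+iu)+2A_\alpha(iu,iu)\\
&\quad+2X_E(iu)\frac{\zeta(1+2iu)\zeta(1+iu)}{\zeta(1-iu)}A(-iu,iu)-\frac2{iu}\bigg\rangle du\\
&+\phi(0)+O\big(\|\phi\|X^{-\theta+\varepsilon}\big).
\end{align*}
\end{theorem}

\section{One-level scaling densities for the two families}

To scale the zeroes by $\log X$ we need the size of the conductors. Estimates of the following kind are in \cite[Lemma 5.1]{Y1} and \cite[Lemma 3.10]{DHP}, and Cowan \cite{Co2} has found the distribution of conductors in the first family. We include the usual argument by square divisors.

\begin{lemma}\label{conductor}
For both families, $\av{|\log N_E-\log X|}\ll1$.
\end{lemma}

\begin{proof}
In the first family put $q=4a^3+27b^2$ and $T=X^{1/2}$, so that the discriminant is $\Delta=-16q$. In the second put $q=t^2+3t+9$ and $T=X^{1/4}$, so that $\Delta=16q^2$. In both cases $0<|q|\ll T^2$, and $q$ is quadratic in a variable, $b$ or $t$, which ranges over an interval of length $\asymp T$. The first family fills a positive proportion of its box, so we may bound proportions in it by fixing $a$ and counting $b$. The proportion of curves with $|q|\le vT^2$ is $O(\sqrt v)$, whence $\av{\big|\log(|\Delta|/X)\big|}\ll1$.

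Next, $N_E\mid\Delta$, $q$ is odd, and $81\nmid q$. A prime $p\ge5$ with $p\,\|\,q$ has the same exponent in $N_E$ as in $\Delta$: the reduction is multiplicative in the first family, and additive in the second, where $c_4=16q$. Therefore
\[
0\le\log\frac{|\Delta|}{N_E}\ll1+\sum_{\substack{p\ge5,\ k\ge2\\ p^k\mid q}}\log p .
\]
By Hensel's lemma, the proportion of curves with $p^k\mid q$ is $O(p^{-k}+1/T)$, apart from those of the first family with $p\mid a$. These also have $p\mid b$, so they form a proportion $O(p^{-2})$, as $ab\ne0$. If $k>10$, minimality forces them to have $p^2\,\|\,a$ and $p^3\,\|\,b$, and Hensel's lemma for $b/p^3$ bounds their proportion by $O(p^{3-k}+1/T)$. Multiply these bounds by $\log p$ and sum. The total is $O(1)$, since the sum of $\log p$ over $p^k\ll T^2$ with $k\ge2$ is $O(T)$.
\end{proof}

\begin{theorem}\label{scaling}
Assume Conjecture \ref{RC}, with any $\theta>0$, for one of the two families. Let $\ell=\frac12\log X+O(1)$. Then for every even Schwartz function $f$,
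\[
\av{\sum_{\gamma_E}f\Big(\frac{\gamma_E\ell}{\pi}\Big)}
=\av{m_E}f(0)+\int_{-\infty}^{\infty}f(\tau)\Big(1+\av{\eta_E}\frac{\sin2\pi\tau}{2\pi\tau}\Big)d\tau+o(1).
\]
Thus Washington's family has scaling density $\delta_0+\W(SO(\mathrm{even}))$. The family of all elliptic curves has scaling density $\W(O)$ if $\av{\omega_E}\to0$, as is assumed in \cite{DHP}.
\end{theorem}

\begin{proof}
First let $f$ be any even function that is holomorphic and $O((1+|\tau|^2)^{-1})$ for $|\IIm\tau|\le\frac12$. Then $\phi(u)=f(u\ell/\pi)$ is admissible with $\|\phi\|\ll1$. Insert \eqref{Fform} in Theorem \ref{main}. The terms with $h_1$ and $h_2$ contribute $O(1/\ell)$. Keeping the even part of the other terms, we get
\[
D(\F;\phi,X)=\av{m_E}f(0)+\frac1\pi\int_{-\infty}^{\infty}\phi(u)\av{\ell_E+\eta_E\frac{\sin2u\ell_E}{2u}}du+O(1/\ell).
\]
Replacing $\ell_E$ by $\ell$ changes the average by at most $2\av{|\ell_E-\ell|}$, so by Lemma \ref{conductor} it changes the integral by $O(1/\ell)$. The substitution $\tau=u\ell/\pi$ now gives the formula, with error $O(1/\ell)$.

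An even Schwartz function $f$ has even approximations $f_1$, with smooth and compactly supported Fourier transform, such that $|f-f_1|\le\varepsilon/(1+\tau^2)$ on $\RR$. Apply the first case to $f_1$ and to $1/(1+\tau^2)$, and let $\varepsilon\to0$.

Finally, $m_E=\eta_E=1$ in Washington's family, while $\eta_E=\omega_E$ in the first family.
\end{proof}

The change of parity in Washington's family is thus caused by the factor $\alpha^\kappa$ in $H$, which changes sign in the dual term. The expansions in powers of $1/\ell$ displayed in \cite{DHP} are made after replacing $N_E$ by $X$, a step which itself costs $O(1/\ell)$. We leave the lower order terms in the exact form of Theorems \ref{main} and \ref{washington}.

\section{The test functions and the error term}\label{last}

We first extend the closed formulas to test functions with no holomorphic continuation. Write $\widehat\phi(\xi)=\int\phi(u)e^{-iu\xi}\,du$.

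\begin{proposition}\label{schwartz}
For any fixed even Schwartz function $\phi$ and any $K>0$, Theorems \ref{main} and \ref{washington} hold with error term $O((\log X)^{-K})$.
\end{proposition}

\begin{proof}
Let $V$ be smooth, even, compactly supported and equal to $1$ near $0$, and define $\phi_1$ by $\widehat{\phi_1}(\xi)=\widehat\phi(\xi)V(\xi/\log X)$. Two integrations by parts in the inversion formula give $\|\phi_1\|\ll1$, and also
\[
\phi(u)-\phi_1(u)\ll(\log X)^{-K-5}(1+u^2)^{-1}\qquad(u\in\RR).
\]
Apply Theorem \ref{main} to $\phi_1$. The difference $\phi-\phi_1$ contributes $O((\log X)^{-K})$ to each side, by the count of zeroes quoted in that proof and by Lemma \ref{key}.
\end{proof}

We now explain why $\theta$ was left free. Both families grow in jumps that are too large for $\theta=\frac12$.

\begin{proposition}\label{limit}
Conjecture \ref{RC} fails for $\theta>\frac13$ in the family of all elliptic curves, and for $\theta>\frac14$ in Washington's family.
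\end{proposition}

\begin{proof}
Write $-\frac{L'}{L}(s,E)=\sum_nc_E(n)n^{-s}$. Fix $n\ge2$, and choose an even $\phi$ with $\widehat\phi$ smooth, supported close to $\pm\log n$, and $\widehat\phi(\log n)=1$. The explicit formula \cite[Theorem 5.12]{IK} shows that $D(E,\phi)+c_E(n)/(\pi\sqrt n)$ does not depend on $E$. On the other hand, let
\[
P_E=m_E\phi(0)+\frac1\pi\int_{-\infty}^{\infty}\phi(u)F_E(iu)\,du .
\]
By \eqref{Fform}, Dirichlet's integral and the Riemann--Lebesgue lemma, $P_E$ tends to a limit as $N_E\to\infty$. The limit is the same for both signs, since $m_E+\eta_E/2=\kappa+\frac12$.

Let $J=\F(X)\setminus\F(X-1)$. Distinct members of either family are non-isomorphic, so by Shafarevich's finiteness theorem the least conductor in $J$ tends to infinity with $X$. If the conjecture holds, Theorem \ref{main} at $X$ and at $X-1$ gives
\[
\sum_{E\in J}\big(D(E,\phi)-P_E\big)\ll|\F(X)|X^{-\theta+\varepsilon}.
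\]
Hence the mean of $c_E(n)$ over $J$ converges along any sequence of $X$ on which the right side is $o(|J|)$.

In Washington's family take $X=t^4$, so that $J=\{E_t\}$. This is such a sequence if $\theta>\frac14$. But $\lambda_{E_t}(3)=\big(\frac t3\big)/\sqrt3$ for $3\nmid t$, so $c_{E_t}(3)$ does not converge.

In the first family take $X=a^3$, with $a>1$ squarefree and $a\equiv a_0\bmod6$. Then $J$ consists of all $E_{a,b}$ with $b\equiv b_0\bmod 6$ and $|b|\le X^{1/2}$. Since $|\F(X)|\ll X^{5/6}$, this is such a sequence if $\theta>\frac13$. Now $c_E(25)=(\lambda^2-2\psi)\log5$, where $(\lambda,\psi)$ is the pair at $5$. If $5\mid a$, then $\lambda=0$, and $\psi=1$ exactly when $5\nmid b$. If $a\equiv1\bmod5$, then $\psi=1$, and $5\lambda^2=4,9,4,4,9$ for $b\equiv0,1,2,3,4\bmod 5$. So the mean of $\lambda^2-2\psi$ tends to $-\frac85$ along one subsequence and to $-\frac45$ along another, which is a contradiction.
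\end{proof}

If the theorems of \cite{DHP} are read literally, with $\theta=\frac12$ and error $O(X^{-1/2+\varepsilon})$ for every Schwartz function, then Proposition \ref{limit} settles the non-holomorphic case too, though only because the hypothesis fails. Their substance is in Theorems \ref{main}, \ref{washington} and \ref{scaling}, whose proofs are the same for every $\theta$. For smaller $\theta$ and non-holomorphic $\phi$, we claim only the error term of Proposition \ref{schwartz}.

\end{document}
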